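# Products of polyhedral cocycles by counting the ends of an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazarnovskii defined a product of cochains on a polyhedral complex that depends on a linear functional. He proved that on cocycles it is constant on the chambers of a discriminant, obeys a wall-crossing formula, and commutes with subdivision up to coboundaries. We derive all three theorems from one identity between integer chains. Each coefficient in that identity is a signed count of the two ends of an interval.

## 1. Introduction

Kazarnovskii [1, 2] extended Čech's product of simplicial cochains [3] to polyhedral complexes, using a version of the Fulton–Sturmfels displacement rule [4]. His main results are Theorems 1–3 of the announcement [1], whose statements we follow. The full version is the thirty-page paper [2]. As outlined in [1], the proofs pass to locally dual complexes and use an intersection theory of polyhedral cycles there. Theorem 3 requires a second duality, attached to regular subdivisions.

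The shortest route I know to part of these results is the cellular diagonal of Masuda, Thomas, Tonks and Vallette [5], developed by Laplante-Anfossi [6, §1]. One takes a tight coherent subdivision, in the sense of Billera and Sturmfels [7], for the midpoint map of a polytope. The associated section is homotopic to the diagonal, and polarity identifies its cells with those of the displacement rule. This yields the Leibniz rule and the comparison with the cup product. For the discriminant theorem and the wall-crossing formula, I know only of Kazarnovskii's proof.

**What is new.** We replace both constructions by one elementary lemma (§3). Its proof uses the inequalities defining a normal cone and one determinant. Applied to a point, the lemma gives the Leibniz rule. Applied to a segment, it gives Theorems 1 and 2. Theorem 3 then follows by a short induction. We need no dual complexes, intersection theory, coherent subdivisions or continuous sections.

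The proof also gives slightly more than [1]. The coefficient ring is arbitrary, several walls may be crossed at once, and the homotopy across walls is defined on all cochains. Theorem 3 holds for any subdivision and two unrelated functionals. With the usual orientation conventions, the wall-crossing formula has a factor $(-1)^p$ that is not printed in [1]; §5 shows that it is needed.

Counting the ends of a one-dimensional solution set is a classical device of degree theory [8]. Displacing dual cells in a family appears, for simplices and modulo 2, in Tata's interpretation of the higher cup products, following Thorngren [9]. The induction for Theorem 3 is the usual acyclic carrier argument [10].

## 2. Definitions and statement

Let $X$ be a finite complex of compact convex polytopes in a finite-dimensional real vector space $V$. Cochains take values in a ring $S$, and $dr=r\circ\partial$. Boundaries are oriented with the outward vector first, products by concatenating bases, and dual spaces by dual bases. An orientation of a point is a sign.

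Write $V_F$ for the direction space of a polytope $F$. The *normal cone* of a face $F$ of a polytope $P$ consists of the functionals on $V_P$ whose maximum over $P$ is attained on all of $F$. We use its standard description:

**(N)** The normal cone spans $V_F^\perp$. It is cut out there by inequalities $c(g)\le 0$, one for each face $F'$ having $F$ as a facet, where $g\in V_{F'}$ points from $F$ into $F'$. Equality defines the normal cone of $F'$.

For faces $\delta,\lambda$ of a cell $\gamma$, with normal cones $\delta^*,\lambda^*\subset V_\gamma^*$, put
$$K(\delta,\lambda)=\{v\in V^*:\ v|_{V_\gamma}\in\lambda^*-\delta^*\}.$$
From now on we omit restriction signs in sums of functionals. Thus $v\in K(\delta,\lambda)$ means that $a+v\in\lambda^*$ for some $a\in\delta^*$.

**(K1)** *$K(\delta,\lambda)$ is a closed cone in $(V_\delta\cap V_\lambda)^\perp$. It shrinks when $\delta$ or $\lambda$ grows, and it does not depend on $\gamma$.*

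Only the last claim needs an argument. It suffices to compare $\gamma$ with a face $\gamma'\supset\delta\cup\lambda$. A functional $a$ that works for $\gamma$ works for $\gamma'$. Conversely, extend one that works for $\gamma'$ and add a large multiple of a functional exposing $\gamma'$.

**(K2)** *If $V_\delta+V_\lambda=V_\gamma$, then $K(\delta,\lambda)$ spans $(V_\delta\cap V_\lambda)^\perp$. Its facets are the cones $K(\delta',\lambda)$ and $K(\delta,\lambda')$, where $\delta',\lambda'$ are faces of $\gamma$ having $\delta,\lambda$ respectively as facets.*

Indeed, the spans of $\delta^*$ and $\lambda^*$ are then independent. So $\lambda^*-\delta^*\cong\delta^*\times\lambda^*$, and (N) applies.

### The product

A functional $v$ is *$(p,q)$-convenient* if
$$v\in K(\delta,\lambda)\ \Longrightarrow\ V_\delta\cap V_\lambda=0$$
for all faces $\delta,\lambda$ of a $(p+q)$-cell with $\dim\delta\ge p$ and $\dim\lambda\ge q$. This is the transversality condition of [1]. It is *convenient* if this holds for all $p,q$.

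For $(p,q)$-convenient $v$, cochains $r,s$ of degrees $p,q$, and an oriented $(p+q)$-cell $\gamma$, define
$$(r\smile_v s)(\gamma)=\sum_{v\in K(\delta,\lambda)}r(\delta)s(\lambda).\tag{1}$$
The sum runs over faces of $\gamma$ of dimensions $p,q$, oriented so that $V_\gamma=V_\delta\oplus V_\lambda$ as oriented spaces.

**(K3)** *The $(p,q)$-convenient functionals form an open set, on which (1) is locally constant.*

The cones are closed, so the set is open and absent pairs remain absent nearby. If $(\delta,\lambda)$ occurs in (1), convenience excludes $v$ from the facets listed in (K2). Hence $v$ is interior to $K(\delta,\lambda)$, and the pair remains present.

### Walls

A *special triple of type $(p,q)$* is a triple $\tau=(\delta,\lambda,\gamma)$ such that $\gamma$ is a facet of a $(p+q)$-cell, $\delta,\lambda$ are faces of $\gamma$ of dimensions $p,q$, and $L=V_\delta\cap V_\lambda$ is a line. Its *wall* is $K_\tau=K(\delta,\lambda)$, which spans the hyperplane $L^\perp$ by (K2). The *discriminant* $D(X)$ is the union of these hyperplanes over all special triples.

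Let $\phi\in V^*\setminus L^\perp$, and choose $e\in L$ with $\phi(e)>0$. Orient $\delta,\lambda,\gamma$ by bases $(e,\xi)$, $(e,\eta)$, $(e,\xi,\eta)$, where $\xi,\eta$ are lists of vectors. Let $\vartheta^{\tau;\phi}_{r,s}$ be the cochain equal to $r(\delta)s(\lambda)$ on $\gamma$ and to zero on all other cells.

### Subdivisions

If $X$ subdivides $Y$, let $\mathrm{sd}:C_*(Y)\to C_*(X)$ be the usual chain map, sending an oriented cell to the sum of its pieces of full dimension. Put $\operatorname{res}r=r\circ\mathrm{sd}$.

**Theorem** (Kazarnovskii). *For convenient $v$ and cochains $r,s$ of degrees $p,q$ on $X$,*
$$d(r\smile_v s)=dr\smile_v s+(-1)^p\,r\smile_v ds.\tag{2}$$
*If $r,s$ are cocycles, the following also hold.*

1. *If $u,v$ are convenient and lie in one component of $V^*\setminus D(X)$, then $r\smile_u s=r\smile_v s$.*

2. *Let $u,v$ lie strictly on opposite sides of a hyperplane $H\subset D(X)$, and let $\kappa$ be the point where $[u,v]$ meets $H$. Assume:*

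   *(i) every point of $[u,v]\setminus\{\kappa\}$ is $(p,q)$-convenient;*

   *(ii) if $\delta,\lambda$ are faces of dimensions $p,q$ of a $(p+q)$-cell and $\kappa\in K(\delta,\lambda)$, then $V_\delta\cap V_\lambda\subset H^\perp$.*

   *Then, summing over special triples of type $(p,q)$,*
   $$r\smile_v s-r\smile_u s=(-1)^p\sum_{\tau:\ \kappa\in K_\tau}d\vartheta^{\tau;\,v-u}_{r,s}.$$

3. *If $X$ subdivides $Y$, $u$ is convenient for $Y$, and $v$ is convenient for $X$, then*
   $$\operatorname{res}r\smile_u\operatorname{res}s-\operatorname{res}(r\smile_v s)$$
   *is a coboundary.*

*On every complex, and for every convenient $v$, the product $\smile_v$ induces the usual cup product on cohomology.*

Parts 1–3 contain Theorems 1–3 of [1]. Hypothesis (i) is condition (1) preceding Theorem 2 there, and (ii) follows from conditions (3) and (4) there. For a pair as in (ii), condition (3) says that $\dim(V_\delta\cap V_\lambda)\le1$. Condition (4) says that if this intersection is a line, its annihilator is $H$.

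## 3. The interval lemma

Let $W\subset V^*$ be an oriented polytope of dimension $k$, with direction space $T$. We need only points and segments, but the proof is the same for all $k$. Define
$$A_W:V\times V\to T^*\oplus V,\qquad A_W(x,y)=(y|_T,\ x+y),$$
where $y|_T$ is the functional $t\mapsto t(y)$. For a product $F=\delta\times\lambda$ of two faces of a cell, write $K(F)=K(\delta,\lambda)$.

Call $W$ *generic* if, for each such $F$ and each face $U$ of $W$ (including $W$),
$$U\cap K(F)\ne\varnothing\ \Longrightarrow\ A_U\text{ is injective on }V_F.$$

Almost every translate of $W$ is generic. Indeed, translation does not change $A_U$. A nonzero kernel vector in $V_F$ has the form $(-y,y)$, where $y\in V_\delta\cap V_\lambda$ is constant as a function on $U$. Since $y$ vanishes on $K(F)$, the translate $U+t$ can meet $K(F)$ only for $t$ in one affine hyperplane. There are finitely many pairs $(U,F)$.

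For generic $W$ and an oriented cell $\gamma$, define the integer chain
$$\Delta_W(\gamma)=\sum_{W\cap K(F)\neq\varnothing}F\ \in\ C_{k+\dim\gamma}(X\times X).$$
Here $F$ runs over the faces of $\gamma\times\gamma$ of dimension $k+\dim\gamma$. Each is oriented so that the isomorphism $A_W:V_F\to T^*\oplus V_\gamma$ preserves orientation.

**Lemma.** *If $W$ is generic, then*
$$\partial\Delta_W-(-1)^k\Delta_W\partial=\sum_{W'}\Delta_{W'},$$
*where $W'$ runs over the facets of $W$ with their boundary orientations. For a point, the sum is empty.*

**Proof.** Fix an oriented cell $\gamma$ and a face $F=\delta\times\lambda$ of $\gamma\times\gamma$ of dimension $k+\dim\gamma-1$. Orient $F$ by a basis $f$ of $V_F$. We must show that $F$ has coefficient zero in
$$\sum_{W'}\Delta_{W'}(\gamma)-\partial\Delta_W(\gamma)+(-1)^k\Delta_W(\partial\gamma).\tag{3}$$
If $W$ misses $K(F)$, nothing contributes, by (K1). Otherwise the closed convex set
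$$I=\{(w,a)\in W\times V_\gamma^*:\ a\in\delta^*,\ a+w\in\lambda^*\}$$
is nonempty. We show that $I$ is a directed interval, possibly unbounded, and that the contributions to (3) correspond to its two ends.

*The interval.* Put $A=A_W$ and $E=T^*\oplus V_\gamma$. By genericity, $A(V_F)$ is a hyperplane in the oriented space $E$. Its annihilator is spanned by
$$\ell\in E^*=T\oplus V_\gamma^*,\qquad \ell(e)=\det(e,Af).$$
For $(t,a)\in E^*$ we have
$$\langle(t,a),A(x,y)\rangle=a(x)+(a+t)(y).\tag{4}$$
Hence the equations $w\in\operatorname{aff}W$, $a|_{V_\delta}=0$, $(a+w)|_{V_\lambda}=0$ define a line with direction $\ell$. This line contains $I$. Call the direction of $\ell$ *forward*.

*Finite ends.* On this line, $I$ is cut out by two kinds of inequalities. Each has the form $\langle\,\cdot\,,e\rangle\le\text{const}$ for some $e\in E$, after choosing an origin on the line.

(a) Each facet $W'$ of $W$ gives an inequality, with $e\in T^*$ its outer normal. It is tight somewhere on $I$ exactly when $W'$ meets $K(F)$, that is, when $F$ occurs in $\Delta_{W'}(\gamma)$. The map $A_{W'}$ is $A$ followed by $E\to E/\mathbb Re$. So the contribution is $\operatorname{sign}\det(e,Af)=\operatorname{sign}\ell(e)$.

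(b) Each face $F'$ of $\gamma\times\gamma$ having $F$ as a facet gives an inequality. By (N) and (4), it has $e=Ag$, where $g$ points from $F$ into $F'$. It is tight somewhere on $I$ exactly when $W$ meets $K(F')$, that is, when $F'$ occurs in $\Delta_W(\gamma)$. If $F'$ is oriented by $(g,f)$, then $F$ has coefficient $+1$ in $-\partial F'$. So the contribution is $\operatorname{sign}\det(Ag,Af)=\operatorname{sign}\ell(e)$.

In both cases, genericity gives $\ell(e)\neq0$ whenever the inequality is tight somewhere on $I$. That inequality then defines the forward end if $\ell(e)>0$ and the backward end if $\ell(e)<0$. Every finite end arises in this way.

No two inequalities are tight at the same point $(w,a)\in I$. To see this, let $U$ be the smallest face of $W$ containing $w$, and let $G\supset F$ be the face of $\gamma\times\gamma$ maximizing $(a,a+w)$. Then $w\in U\cap K(G)$. Genericity gives $\dim G\le\dim U+\dim\gamma$, or equivalently
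$$(\dim G-\dim F)+(k-\dim U)\le1.$$
Two tight inequalities would make the left side at least $2$. Thus the contributions from the first two terms of (3) correspond bijectively to the finite ends.

*Infinite ends.* Since $W$ is compact, the directions in which $I$ is unbounded are the vectors $(0,\nu)$ with $0\ne\nu\in\delta^*\cap\lambda^*$. Such a vector is a multiple of $\ell$. Therefore $A(V_F)=T^*\oplus\ker\nu$, and so $V_\delta+V_\lambda=\ker\nu$. The face of $\gamma$ maximizing $\nu$ contains $\delta$ and $\lambda$, so it is a facet. Conversely, the outer normal $\nu$ of any facet $\gamma'\supset\delta\cup\lambda$ lies in $\delta^*\cap\lambda^*$.

The infinite ends therefore correspond bijectively to the facets $\gamma'\supset\delta\cup\lambda$. By (K1), these are exactly the facets for which $F$ occurs in $\Delta_W(\gamma')$.

For such a facet, take $e\in V_\gamma$ with $\nu(e)>0$. Putting $e$ before a positive basis of $T^*\oplus V_{\gamma'}$ gives a basis of $E$ of sign $(-1)^k$. So the contribution to the last term of (3) is again $\operatorname{sign}\ell(e)$. It is $+1$ exactly when $(0,\nu)$ points forward.

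In all cases the forward end contributes $+1$ and the backward end contributes $-1$. The total is zero. ∎

## 4. Proof of the theorem

Let $r\times s$ be the cochain on $X\times X$ with value $r(\delta)s(\lambda)$ on cells $\delta\times\lambda$ of bidegree $(p,q)$, and zero on other cells. It satisfies
$$d(r\times s)=dr\times s+(-1)^p\,r\times ds.$$

### The Leibniz rule

By (K3) we may take the point $v$ generic. Then (1) reads
$$r\smile_v s=(r\times s)\circ\Delta_v.$$
The lemma for $k=0$ says that $\Delta_v$ is a chain map. This proves (2).

From now on $r,s$ are cocycles.

### Crossing walls

Let $u\ne v$ be $(p,q)$-convenient. Suppose that whenever $[u,v]$ meets a wall of type $(p,q)$, it crosses it transversally at a point in the relative interior of both. We claim that
$$r\smile_v s-r\smile_u s=(-1)^p\sum_{\tau:\ K_\tau\cap[u,v]\ne\varnothing}d\vartheta^{\tau;\,v-u}_{r,s},\tag{5}$$
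where $\tau$ runs over special triples of type $(p,q)$.

A small translation of the segment changes neither side, by (K3) and the crossing assumption. So we may take $W=[u,v]$ generic, oriented by $\phi=v-u$. The lemma gives
$$\Delta_v-\Delta_u=\partial\Delta_W+\Delta_W\partial.$$
Hence the left side of (5) is $d\big((r\times s)\circ\Delta_W\big)$.

This coboundary involves only cells $\gamma$ that are facets of $(p+q)$-cells. For such a cell, the terms of bidegree $(p,q)$ in $\Delta_W(\gamma)$ are the products $\delta\times\lambda$ whose cones meet $W$. For each of them, $V_\delta\cap V_\lambda$ is nonzero by dimension, and $\phi$ is injective on it by genericity. So these terms are exactly the special triples in (5).

To find their signs, use the bases that define $\vartheta$. The map $A_W(x,y)=(\phi(y),x+y)$ sends the product basis to
$$(0,e),\quad(0,\xi),\quad(\phi(e),e),\quad(\phi(\eta),\eta).$$
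Subtract the first vector from $(\phi(e),e)$, and move the result past $p$ vectors to the front. This shows that the determinant has sign $(-1)^p$, which proves (5).

### Part 1

The components of $V^*\setminus D(X)$ are convex. So $[u,v]$ meets no wall, and the sum in (5) is empty.

### Part 2

We check the crossing assumption for (5). By (i), the segment can meet the wall of a special triple $(\delta,\lambda,\gamma)$ of type $(p,q)$ only at $\kappa$. By (ii), such a wall spans $H$, so the crossing is transversal.

Suppose that $\kappa$ lies on the relative boundary of this wall. By (K2), it lies in a cone $K(\delta',\lambda)$ or $K(\delta,\lambda')$. The two cases are alike, so take the first. Every facet $\delta''$ of $\delta'$ has dimension $p$ and satisfies $\kappa\in K(\delta'',\lambda)$. Also $V_{\delta''}\cap V_\lambda\ne0$, because $\dim\gamma=p+q-1$. By (ii), every facet of $\delta'$ is then parallel to the line $H^\perp$. This is impossible, since $\delta'$ is compact.

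Thus (5) applies and gives part 2.

### Part 3

By (K3), take $u$ generic for $Y$ and $v$ generic for $X$. The chain map
$$\Phi=(\mathrm{sd}\otimes\mathrm{sd})\,\Delta^Y_u-\Delta^X_v\,\mathrm{sd}:\ C_*(Y)\to C_*(X\times X)$$
vanishes on vertices. For each cell $\gamma$ of $Y$, the chain $\Phi(\gamma)$ is supported in $\gamma\times\gamma$. This is a convex, hence contractible, subcomplex of $X\times X$.

We construct $h$ with $\Phi=\partial h+h\partial$ and with $h(\gamma)$ supported in $\gamma\times\gamma$. Put $h=0$ on vertices. If $h$ has been constructed in dimensions below $\dim\gamma$, then $\Phi(\gamma)-h(\partial\gamma)$ is a cycle of positive degree in $\gamma\times\gamma$. Choose $h(\gamma)$ there with this boundary.

The difference in part 3 is now
$$(r\times s)\circ\Phi=d\big((r\times s)\circ h\big).$$

### The cup product

First let $X$ be simplicial, with $v$ convenient and injective on its vertices. Write a simplex as $[x_0,\dots,x_{p+q}]$ in increasing order of $v$. If $a\in\delta^*$ and $a+v\in\lambda^*$, then
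$$v(y-x)=(a+v)(y-x)-a(y-x)\ge0\qquad(x\in\delta,\ y\in\lambda).$$
So the only possible pair in (1) is $\delta=[x_0,\dots,x_p]$, $\lambda=[x_p,\dots,x_{p+q}]$.

This pair does occur: take for $a$ the linear part of the affine function with values $\min(0,v(x_p)-v(x_i))$ at the vertices $x_i$. The basis of successive differences $x_i-x_{i-1}$ shows that its sign is positive. Thus (1) is Čech's formula for the cup product.

Finally, any complex $Y$ has a simplicial subdivision $X$. The map $\operatorname{res}$ induces the canonical identification of their cellular cohomologies, both being the cohomology of the same space. By part 3, it carries the cup product to the product induced by $\smile_u$, for every convenient $u$. ∎

## 5. Two remarks on the formulation in [1]

**The sign $(-1)^p$ is needed.** On a triangle $[012]$, let $v$ order the vertices as $0<1<2$, and let $u$ order them as $1<0<2$. The only wall crossed belongs to $\tau=([01],[01],[01])$. For 1-cocycles $r,s$, Čech's formula gives
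$$(r\smile_v s-r\smile_u s)(012)=r(01)\big(s(12)-s(02)\big)=-r(01)s(01).$$
On the other hand, $d\vartheta^{\tau;\,v-u}_{r,s}(012)=r(01)s(01)$.

**The "ring of cochains" need not be associative**, although its cohomology is. Take the quadrilateral with vertices $x_i=(i,i^2)$ for $0\le i\le3$, and let $v=(1,0)$. Let $r,t,s$ be the indicator cochains of $[x_0x_1]$, $x_1$ and $[x_2x_3]$. Then $r\smile_v t=r$ and $t\smile_v s=0$. The two edges have outer normals $(1,-1)$ and $(5,-1)$, which differ by $4v$, so $r\smile_v s\ne0$. Hence $(r\smile_v t)\smile_v s\ne r\smile_v(t\smile_v s)$.
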